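\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\End}{\textup{End}}
\newcommand{\dual}{\widehat{\Gamma}}
\DeclareMathOperator*{\UClim}{\textup{UC-lim}}
\newcommand{\E}[2]{\mathbb{E}\left[ #1 \mid #2 \right]}
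\newcommand{\innprod}[2]{\left\langle #1, #2 \right\rangle}

\title{A short proof of Khintchine-type double recurrence in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ and $\psi$ be endomorphisms of a countable discrete abelian group $\Gamma$ such that $(\psi-\varphi)(\Gamma)$ has finite index. We give a short, self-contained proof that, for every measurable set $A$ in an ergodic $\Gamma$-system and every $\eps>0$, the inequality
\[
\mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right)>\mu(A)^3-\eps
\]
holds on a syndetic set of $g\in\Gamma$. Ackelsberg proved this under an additional algebraic hypothesis, using Conze--Lesigne factors, extensions of the system, and Mackey groups. We need neither these tools nor the additional hypothesis, and so we answer in full a question of Ackelsberg, Bergelson, and Shalom.

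The proof combines:
(1) one application of the van der Corput lemma, which reduces the problem to the eigenfunctions of the two actions $(T_{\varphi(g)})$ and $(T_{\psi(g)})$;
(2) Chu's form of H\"older's inequality; and
(3) an almost periodic weight.
\end{abstract}

\maketitle


\section{Introduction}

This paper gives a new proof of the double recurrence theorem of Ackelsberg \cite{ack}. The proof uses only classical facts about unitary operators and almost periodic functions, and it yields a more general statement.

\subsection{Background and motivation}

Throughout, $(\Gamma,+)$ is a countable discrete abelian group, and a \emph{$\Gamma$-system} $(X,\mX,\mu,(T_g)_{g\in\Gamma})$ is a measure-preserving action of $\Gamma$ on a probability space. We call $E\subseteq\Gamma$ \emph{syndetic} if $E+F=\Gamma$ for some finite set $F$.

For $\Gamma=\Z$, Khintchine \cite{kh} showed that $\mu(A\cap T^{-n}A)>\mu(A)^2-\eps$ for a syndetic set of $n$. Bergelson, Host, and Kra \cite{bhk} showed that in ergodic systems the same is true of the inequality $\mu(A\cap T^{-n}A\cap T^{-2n}A)>\mu(A)^3-\eps$. In a general group, the maps $n\mapsto n$ and $n\mapsto 2n$ are replaced by two endomorphisms.

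\begin{defn}
A pair $\varphi,\psi\in\End(\Gamma)$ has the \emph{large intersections property} if
\[
\left\{g\in\Gamma:\mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right)>\mu(A)^3-\eps\right\}
\]
is syndetic whenever $(X,\mX,\mu,(T_g)_{g\in\Gamma})$ is an ergodic $\Gamma$-system, $A\in\mX$, and $\eps>0$.
\end{defn}

Consider the three subgroups $\varphi(\Gamma)$, $\psi(\Gamma)$, and $(\psi-\varphi)(\Gamma)$. Ackelsberg, Bergelson, and Best \cite[Theorem 1.10]{abb} proved the large intersections property when all three have finite index. Ackelsberg, Bergelson, and Shalom \cite[Theorem 1.11]{abs} proved it when two of them do. It can fail when none does \cite[Theorem 1.14]{abs}. One case remains:

\begin{quest}[\cite{abs}, Question 1.12] \label{quest}
Is it enough that one of the three subgroups has finite index?
\end{quest}

The closest earlier result is the main theorem of \cite{ack}.

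\begin{thm}[\cite{ack}, Theorem 1.16] \label{thm: ack}
A pair $\varphi,\psi\in\End(\Gamma)$ has the large intersections property if one can find $\eta,\varphi',\psi',\theta_1,\theta_2\in\End(\Gamma)$ satisfying:
\begin{enumerate}[(i)]
\item $[\Gamma:\eta(\Gamma)]<\infty$;
\item $\varphi=\varphi'\circ\eta$ and $\psi=\psi'\circ\eta$;
\item $\ker(\theta_1\circ\varphi'+\theta_2\circ\psi')=\{0\}$;
\item $[\Gamma:(\psi'-\varphi')(\Gamma)]<\infty$.
\end{enumerate}
\end{thm}

The proof in \cite{ack} starts from \cite[Theorem 4.10]{abs}, which describes characteristic factors in terms of the Conze--Lesigne factor of an extension. It then builds further extensions with prescribed discrete spectrum, splits a Mackey group as a product, and derives a formula for the limit of the double ergodic averages. We know of no other proof in the literature.

\subsection{Main results}

We answer Question \ref{quest} affirmatively.

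\begin{thm} \label{thm: main}
Let $\varphi,\psi\in\End(\Gamma)$. If at least one of $\varphi(\Gamma)$, $\psi(\Gamma)$, and $(\psi-\varphi)(\Gamma)$ has finite index in $\Gamma$, then $\{\varphi,\psi\}$ has the large intersections property.
\end{thm}

Theorem \ref{thm: ack} follows at once. Indeed, (ii) gives $(\psi-\varphi)(\Gamma)=(\psi'-\varphi')(\eta(\Gamma))$, so by (i) and (iv),
\[
[\Gamma:(\psi-\varphi)(\Gamma)]\le[\Gamma:(\psi'-\varphi')(\Gamma)]\cdot[\Gamma:\eta(\Gamma)]<\infty.
\]
Condition (iii) is not used.

\begin{rem}
The hypothesis of Theorem \ref{thm: main} is strictly weaker than (i)--(iv), even when it is $(\psi-\varphi)(\Gamma)$ that has finite index. Take $\Gamma=\Q\oplus\bigoplus_{n\in\N}\Z$ and a surjective homomorphism $(\varphi,\psi):\Gamma\to\Gamma^2$. Then $\psi-\varphi$ is surjective. Conditions (ii) and (iii) would make $(\varphi',\psi'):\Gamma\to\Gamma^2$ an isomorphism, but the maximal divisible subgroups of these two groups are $\Q$ and $\Q^2$.
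\end{rem}

The idea is to treat $S_g=T_{\varphi(g)}$ and $R_g=T_{\psi(g)}$ as two separate actions. They may be far from ergodic, but we make no attempt to describe them. We project $\ind_A$ onto the closed span of the eigenfunctions of $S$, and onto that of $R$, allowing only eigenvalues that are \emph{constant} on $X$. These projections have almost periodic orbits, and they are conditional expectations. They suffice when $S^{-1}R$ has finitely many ergodic components.

The individual ingredients are known. The reduction to eigenfunctions for the pattern $\{n,2n\}$ goes back to Furstenberg \cite{furstenberg}. The differencing computation in Section \ref{sec: char} is standard; it is familiar from the study of joint ergodicity (cf.\ \cite{bb}), and a version occurs in \cite[Proposition 5.3]{ack}. Proving syndeticity by means of an almost periodic weight is a method of Frantzikinakis \cite{fra}. The overall scheme (two projections, twisting by characters, a weight, and Lemma \ref{lem: chu}) is that of Chu's theorem on product systems \cite[Theorem 1.3 and Section 2]{chu}, and \cite{ack} also ends with a weight and Chu's inequality. Our contribution is the observation that this scheme applies directly to the given system, with the two factors just described.

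\subsection{Combinatorial consequences}

Write $d^*$ for upper Banach density in $\Gamma$. By the ergodic correspondence principle \cite[Theorem 2.8]{bf}, for each $E\subseteq\Gamma$ there are an ergodic $\Gamma$-system and a set $A$ with $\mu(A)=d^*(E)$ such that $d^*\left(\bigcap_i(E-g_i)\right)\ge\mu\left(\bigcap_iT_{g_i}^{-1}A\right)$ for all $g_1,\dots,g_k\in\Gamma$. Theorem \ref{thm: main} therefore gives:

\begin{cor}
Under the hypothesis of Theorem \ref{thm: main}, if $E\subseteq\Gamma$ and $\eps>0$, then
\[
d^*\left(E\cap(E-\varphi(g))\cap(E-\psi(g))\right)>d^*(E)^3-\eps
\]
for a syndetic set of $g\in\Gamma$.
\end{cor}

\subsection{Outline of the paper}

Section \ref{sec: prelim} recalls four standard lemmas. We include their proofs, so that the argument rests only on the mean ergodic theorem, the spectral theorem, and basic analysis. Section \ref{sec: char} contains the reduction to eigenfunctions, and Section \ref{sec: proof} deduces Theorem \ref{thm: main}.


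\section{Preliminaries} \label{sec: prelim}

We write $T_gf=f\circ T_g$, and $\dual$ denotes the group of characters $\Gamma\to S^1$.

\subsection{Uniform Ces\`aro limits}

A \emph{F{\o}lner sequence} is a sequence $(\Phi_N)$ of nonempty finite subsets of $\Gamma$ with $|(\Phi_N+h)\triangle\Phi_N|/|\Phi_N|\to0$ for all $h\in\Gamma$. We write $\UClim_g w_g=w$ if $|\Phi_N|^{-1}\sum_{g\in\Phi_N}w_g\to w$ along every F{\o}lner sequence. Nontrivial characters have uniform Ces\`aro limit $0$. The mean ergodic theorem says that $\UClim_g D_gf=\E{f}{\mI_D}$ in $L^2(\mu)$ for every measure-preserving action $D$ of $\Gamma$ and every $f\in L^2(\mu)$, where $\mI_D$ is the $\sigma$-algebra of $D$-invariant sets.

If $k$ translates of $E$ cover $\Gamma$, then $E$ has lower density at least $1/k$ along every F{\o}lner sequence. If instead $E$ is not syndetic, then some F{\o}lner sequence avoids $E$: take any $(\Phi_N)$ and translate $\Phi_N$ by an element outside $E-\Phi_N$.

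\begin{lem}[van der Corput lemma; cf.\ \cite{pet} and \cite{abb}, Lemma 2.2] \label{lem: vdC}
Let $(w_g)_{g\in\Gamma}$ be bounded in a Hilbert space. Suppose that the limits $\xi_h=\UClim_g\innprod{w_{g+h}}{w_g}$ exist and satisfy $\UClim_h\xi_h=0$. Then $\UClim_gw_g=0$.
\end{lem}

\begin{proof}
Fix a F{\o}lner sequence $(\Phi_N)$ and $M\in\N$. Replacing $w_g$ by $|\Phi_M|^{-1}\sum_{h\in\Phi_M}w_{g+h}$ changes its average over $\Phi_N$ by $o(1)$ as $N\to\infty$. Hence, by Cauchy--Schwarz,
\[
\limsup_{N\to\infty}\Big\|\frac1{|\Phi_N|}\sum_{g\in\Phi_N}w_g\Big\|^2
\le\frac1{|\Phi_M|^2}\sum_{h,k\in\Phi_M}\xi_{h-k}
\le\max_{k\in\Phi_M}\Big|\frac1{|\Phi_M|}\sum_{h\in\Phi_M-k}\xi_h\Big|.
\]
The right side tends to $0$ as $M\to\infty$, since $(\Phi_M-k_M)$ is a F{\o}lner sequence for any choice of $k_M$.
\end{proof}

\subsection{Eigenfunctions}

Let $S$ be a measure-preserving action of $\Gamma$ on $(X,\mX,\mu)$, not necessarily ergodic. An \emph{eigenfunction} of $S$ is a function $e\in L^2(\mu)$ for which there is $\lambda\in\dual$ with $S_ge=\lambda(g)e$ for all $g$. Let $\mK_S$ be the $\sigma$-algebra generated by the eigenfunctions.

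\begin{lem}[cf.\ Koopman--von Neumann \cite{kvn}] \label{lem: KvN}
\leavevmode
\begin{enumerate}[(1)]
\item The eigenfunctions of $S$ span a dense subspace of $L^2(\mK_S)$.
\item If $u,v\in L^2(\mu)$ and $\E{u}{\mK_S}=0$, then $\UClim_h|\innprod{S_hu}{v}|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $e$ is an eigenfunction, then $|e|$ is invariant, so each $e\ind_{\{|e|\le n\}}$ is an eigenfunction. Thus the bounded eigenfunctions generate $\mK_S$. Their span is a unital algebra closed under conjugation, so it is dense in $L^2(\mK_S)$ by the monotone class theorem.

(2) By the spectral theorem, $\innprod{S_hu}{v}=\int_{\dual}\lambda(h)\,d\sigma(\lambda)$ for a finite complex measure $\sigma$. Here $\sigma(\{\lambda\})=\innprod{P_\lambda u}{v}=0$, where $P_\lambda$ is the orthogonal projection onto the $\lambda$-eigenspace. Expanding the square and using dominated convergence,
\[
\UClim_h|\innprod{S_hu}{v}|^2=\iint\ind_{\{\lambda=\lambda'\}}\,d\sigma(\lambda)\,d\overline{\sigma}(\lambda')=0.
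\]
The claim follows by Cauchy--Schwarz.
\end{proof}

\begin{rem}
For non-ergodic actions, $\mK_S$ can be smaller than the Host--Kra factor of order one. For $(x,y)\mapsto(x,y+x)$ on the $2$-torus, that Host--Kra factor is the whole system, whereas $\mK_S$ is generated by $x$. We will rely on the smaller factor, because its functions have almost periodic orbits.
\end{rem}

\subsection{Almost periodic functions}

A \emph{trigonometric polynomial} on $\Gamma$ is a finite linear combination of characters. A uniform limit of trigonometric polynomials is called \emph{almost periodic}.

\begin{lem} \label{lem: ap}
Let $a:\Gamma\to\R$ be almost periodic and let $t\in\R$.
\begin{enumerate}[(1)]
\item The function $\max(a-t,0)$ is almost periodic.
\item If $a(0)>t$, then $\{g:a(g)>t\}$ is syndetic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The almost periodic functions form a uniformly closed unital algebra, and $\max(x-t,0)$ is a uniform limit of polynomials in $x$ on bounded intervals.

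(2) Approximating $a$ by a trigonometric polynomial, we see that this set contains one of the form $B=\{g:\max_{j\le r}|\chi_j(g)-1|<\delta\}$ with $\chi_j\in\dual$ and $\delta>0$. Partition $(S^1)^r$ into finitely many cells of diameter less than $\delta$. If $(\chi_j(g))_j$ and $(\chi_j(g'))_j$ lie in the same cell, then $g-g'\in B$. So $B$ is syndetic.
\end{proof}

\subsection{Chu's inequality}

The exponent $3$ comes from the following special case of \cite[Lemma 1.6]{chu}, whose proof we reproduce.

\begin{lem} \label{lem: chu}
Let $A\in\mX$, let $\mY_1,\mY_2\subseteq\mX$ be $\sigma$-algebras, and put $f_i=\E{\ind_A}{\mY_i}$. Then $\int_Af_1f_2\,d\mu\ge\mu(A)^3$.
\end{lem}

\begin{proof}
Conditioning on $\mY_i$ shows that $f_i>0$ a.e.\ on $A$ and that $\int_Af_i^{-1}\,d\mu=\mu(\{f_i>0\})\le1$. By H\"older's inequality,
\[
\mu(A)^3\le\int_Af_1f_2\,d\mu\cdot\int_Af_1^{-1}\,d\mu\cdot\int_Af_2^{-1}\,d\mu\le\int_Af_1f_2\,d\mu. \qedhere
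\]
\end{proof}


\section{Characteristic factors for \texorpdfstring{$\{\varphi,\psi\}$}{the pair}} \label{sec: char}

Let $(X,\mX,\mu,(T_g)_{g\in\Gamma})$ be ergodic, and suppose that $(\psi-\varphi)(\Gamma)$ has finite index $m$ in $\Gamma$. Define three actions of $\Gamma$ by
\[
S_g=T_{\varphi(g)},\qquad R_g=T_{\psi(g)},\qquad D_g=T_{(\psi-\varphi)(g)}=S_g^{-1}R_g.
\]

\begin{prop} \label{prop: char}
Let $u,v\in L^\infty(\mu)$ be real-valued, with $\E{u}{\mK_S}=0$ or $\E{v}{\mK_R}=0$. Then for every $\chi\in\dual$,
\[
\UClim_{g}\ \chi(g)\,S_gu\cdot R_gv=0\quad\text{in }L^2(\mu).
\]
\end{prop}

\begin{proof}
Let $g_1,\dots,g_m$ represent the cosets of $(\psi-\varphi)(\Gamma)$. If $C\in\mI_D$ has positive measure, then $\bigcup_iT_{g_i}^{-1}C$ is $T$-invariant, so $\mu(C)\ge1/m$ by ergodicity. Hence, up to null sets, $\mI_D$ is generated by a finite partition $C_1,\dots,C_l$ into sets of positive measure.

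Put $w_g=\chi(g)\,S_gu\cdot R_gv$. Since $S_g$ preserves $\mu$,
\[
\innprod{w_{g+h}}{w_g}=\chi(h)\int_XS_g(u\,S_hu)\cdot R_g(v\,R_hv)\,d\mu
=\chi(h)\int_X(u\,S_hu)\cdot D_g(v\,R_hv)\,d\mu.
\]
The mean ergodic theorem for $D$ gives
\[
\xi_h:=\UClim_g\innprod{w_{g+h}}{w_g}
=\chi(h)\sum_{j=1}^l\frac1{\mu(C_j)}\innprod{S_hu}{\ind_{C_j}u}\innprod{R_hv}{\ind_{C_j}v}.
\]
In each summand, both inner products are bounded in $h$, and by Lemma \ref{lem: KvN}(2) the absolute value of one of them has uniform Ces\`aro limit $0$. So $\UClim_h\xi_h=0$, and Lemma \ref{lem: vdC} applies.
\end{proof}


\section{Khintchine-type recurrence} \label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
As noted in \cite{abs}, replacing $\{\varphi,\psi\}$ by $\{-\varphi,\psi-\varphi\}$ or by $\{-\psi,\varphi-\psi\}$ does not change the measure of the triple intersection. We may therefore assume that $(\psi-\varphi)(\Gamma)$ has finite index, and use the notation of Section \ref{sec: char}.

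Fix $A\in\mX$ and $\eps>0$, and let $t=\mu(A)^3-\eps$. Put $f=\ind_A$, $f_1=\E{f}{\mK_S}$, and $f_2=\E{f}{\mK_R}$, and define
\[
c(g)=\int_AS_gf\cdot R_gf\,d\mu,\qquad a(g)=\int_AS_gf_1\cdot R_gf_2\,d\mu.
\]
We must show that $\{g:c(g)>t\}$ is syndetic.

By Lemma \ref{lem: chu}, $a(0)>t$. Moreover, $a$ is almost periodic. Indeed, by Lemma \ref{lem: KvN}(1) we can approximate $f_1$ and $f_2$ in $L^2(\mu)$ by finite sums $p_1$ and $p_2$ of eigenfunctions of $S$ and $R$, respectively. Then $\int_AS_gp_1\cdot R_gp_2\,d\mu$ is a trigonometric polynomial in $g$, and it approximates $a(g)$ uniformly by Cauchy--Schwarz.

Next,
\[
c(g)-a(g)=\int_AS_g(f-f_1)\cdot R_gf\,d\mu+\int_AS_gf_1\cdot R_g(f-f_2)\,d\mu.
\]
Applying Proposition \ref{prop: char} to both terms, we find that
\begin{equation} \label{eq: orthogonal}
\UClim_g\ \kappa(g)\left(a(g)-c(g)\right)=0
\end{equation}
for every character $\kappa$. By linearity and uniform approximation, \eqref{eq: orthogonal} holds for every almost periodic $\kappa$. Using Lemma \ref{lem: ap}(1), we take
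\[
\kappa=\max(a-t,0).
\]

Suppose that $\{g:c(g)>t\}$ is not syndetic. Then there is a F{\o}lner sequence $(\Phi_N)$ on which $c\le t$. On each $\Phi_N$ we have $\kappa\cdot(a-c)\ge\kappa\cdot(a-t)=\kappa^2$, so \eqref{eq: orthogonal} gives
\[
\frac1{|\Phi_N|}\sum_{g\in\Phi_N}\kappa(g)^2\longrightarrow0.
\]
But $\kappa(0)>0$, so $\{g:\kappa(g)>\kappa(0)/2\}$ is syndetic by Lemma \ref{lem: ap}(2), and it therefore has positive lower density along $(\Phi_N)$. This is a contradiction.
\end{proof}

\begin{rem}
Ergodicity of $T$ and the finite index hypothesis served only to show that $\mI_D$ is finite. The same proof thus shows that $\mu(A\cap S_g^{-1}A\cap R_g^{-1}A)>\mu(A)^3-\eps$ on a syndetic set for any two commuting measure-preserving actions $S$ and $R$ of $\Gamma$ such that $(S_g^{-1}R_g)_{g\in\Gamma}$ has finitely many ergodic components. If one assumes only that $S$ and $R$ together generate an ergodic action, this conclusion can fail \cite[Theorem 1.2]{chu}.
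\end{rem}


\begin{thebibliography}{99}

\bibitem{ack}
E.~Ackelsberg, \emph{Khintchine-type double recurrence in abelian groups}, Ergodic Theory Dynam. Systems, published online 2024. Numbering refers to arXiv:2307.04698.

\bibitem{abb}
E.~Ackelsberg, V.~Bergelson, and A.~Best, \emph{Multiple recurrence and large intersections for abelian group actions}, Discrete Anal. (2021), Paper No.~18, 91 pp.

\bibitem{abs}
E.~Ackelsberg, V.~Bergelson, and O.~Shalom, \emph{Khintchine-type recurrence for 3-point configurations}, Forum Math. Sigma \textbf{10} (2022), Paper No.~e107, 57 pp.

\bibitem{bb}
D.~Berend and V.~Bergelson, \emph{Jointly ergodic measure-preserving transformations}, Israel J. Math. \textbf{49} (1984), 307--314.

\bibitem{pet}
V.~Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{bf}
V.~Bergelson and A.~Ferr\'e Moragues, \emph{An ergodic correspondence principle, invariant means and applications}, Israel J. Math. \textbf{245} (2021), 921--962.

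\bibitem{bhk}
V.~Bergelson, B.~Host, and B.~Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I.~Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{chu}
Q.~Chu, \emph{Multiple recurrence for two commuting transformations}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 771--792.

\bibitem{fra}
N.~Frantzikinakis, \emph{Multiple ergodic averages for three polynomials and applications}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5435--5475.

\bibitem{furstenberg}
H.~Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{kh}
A.~Khintchine, \emph{Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''}, Compositio Math. \textbf{1} (1935), 177--179.

\bibitem{kvn}
B.~O.~Koopman and J.~von Neumann, \emph{Dynamical systems of continuous spectra}, Proc. Natl. Acad. Sci. USA \textbf{18} (1932), 255--263.

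\end{thebibliography}

\end{document}
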